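\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\DeclareMathOperator{\des}{des}

\title{Failures of log-concavity for descent polynomials of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the distribution of the number of descents on the labellings of a rooted tree need not be log-concave, settling a question left open by Grady and Poznanovi\'c. There are counterexamples on $n$ vertices for every $n\geq 15$. Moreover, the first $m$ ratios of consecutive coefficients can occur in any prescribed order, already for trees of height two, and the number of violated inequalities can be of order at least $n^{1/3}$. The proofs rest on a recursion that expands these distributions positively in products of $q$-integers.
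\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a rooted forest with $n$ vertices. A labelling of $F$ is a bijection $w$ from its vertices to $\{1,\ldots,n\}$, and a descent of $w$ is a vertex whose label exceeds the label of its parent. If $\des(w)$ denotes the number of descents of $w$, the \emph{descent polynomial} of $F$ is
\[
A_F(q)\eqdef\sum_{w}q^{\des(w)}=\sum_{k\geq 0}a_k(F)q^k .
\]
For a path rooted at one end this is the Eulerian polynomial. By a theorem of Frobenius \cite{Fr} its roots are real, and so its coefficients satisfy the log-concavity inequalities
\begin{equation}\label{lc}
a_k(F)^2\geq a_{k-1}(F)\,a_{k+1}(F)\qquad (k\geq 1).
\end{equation}
This paper is concerned with the validity of \eqref{lc} for other forests.

Several properties of permutation statistics carry over to labelled forests. Bj\"orner and Wachs \cite{BW} showed that the distributions of the inversion number and of the major index are given by a product formula involving hook lengths. For the number of descents, Grady and Poznanovi\'c \cite{GP} proved that $A_F(q)$ is always symmetric and unimodal, and exhibited a tree on six vertices for which it has non-real roots. They also reported that \eqref{lc} held for all the random trees they tested, with up to $11$ vertices, and they left the general case open. We are not aware of any later progress on this question.

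We show that \eqref{lc} is false in general. Let $T$ be the tree whose root has two children, each of which is the parent of six leaves. Then
\begin{multline}\label{example}
\frac{2940}{15!}A_T(q)=4+19q+94q^2+169q^3+244q^4+319q^5+394q^6+454q^7\\
+394q^8+319q^9+244q^{10}+169q^{11}+94q^{12}+19q^{13}+4q^{14},
\end{multline}
and $19^2=361<376=4\cdot 94$. There is a similar tree on $n$ vertices for every $n\geq 15$ (Theorem \ref{first}).

One might still hope that the failure is confined to a few indices, or that it obeys some restriction. Our two main results rule this out. Inequalities \eqref{lc} say that the ratios $a_k(F)/a_{k-1}(F)$ are weakly decreasing, whereas Theorem \ref{order} shows that, for every $m$, the first $m$ of these ratios can occur in any of the $m!$ possible orders. The statement is modelled on the theorem of Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} that the numbers of independent sets of the various sizes in a graph can occur in any order. The trees that we use for it are very large, and Theorem \ref{many} shows that $O(m^3)$ vertices suffice for \eqref{lc} to fail at $m$ different indices.

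To compute descent polynomials we carry the label of the root along as an auxiliary parameter. This device was used for signed Mahonian distributions by Adin, Gessel and Roichman \cite{AGR} on permutations, where the parameter is the last letter, and by Caselli \cite{Ca} on the trees known as rakes. For descents, a linear change of variable turns the resulting recursion into one with nonnegative coefficients (Lemma \ref{recursion}). Its solution is a sum of products of $q$-integers weighted by hook lengths (Theorem \ref{hook}).

\section{Notation and preliminaries}
For $m\geq 0$ we write $[m]\eqdef\{1,\ldots,m\}$ and $[m]_q\eqdef 1+q+\cdots+q^{m-1}$, so that $[0]_q=0$. For two real power series $f,g$ in $q$, the notation $f\preceq g$ means that $g-f$ has nonnegative coefficients. Such inequalities between series with nonnegative coefficients can be multiplied.

All trees and forests are finite and rooted. The \emph{hook length} of a vertex $x$ is the number of its descendants, $x$ included. The \emph{branches} of a tree are the trees obtained by deleting its root, each rooted at a child of the deleted vertex.

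Let $S$ be a set of non-root vertices of a forest $F$. Deleting the edge between $x$ and its parent for every $x\in S$ gives a new forest, whose roots are the roots of $F$ and the elements of $S$. We denote by $h_x(S)$ the hook length of $x$ in this new forest.

We say that $F$ \emph{fails at} $k\geq 1$ if $a_k(F)^2<a_{k-1}(F)a_{k+1}(F)$. This property can be tested on any positive multiple of $A_F(q)$.

Descents can be defined in the same way for a function $u:F\rightarrow[0,1]$. Up to a set of measure zero, the cube $[0,1]^F$ is divided into $n!$ regions of equal volume according to the relative order of the coordinates. Hence
\begin{equation}\label{integral}
\frac{A_F(q)}{n!}=\int_{[0,1]^F}q^{\des(u)}\,du .
\end{equation}
In particular, $A_F(q)/n!$ is the product of the corresponding polynomials of the trees of $F$.

\section{A hook length expansion for descent polynomials}
Let $T$ be a tree with $n$ vertices. For $y\in[0,1]$, let $E_T(y)$ be the integral of $q^{\des(u)}$ over the values of $u$ at the non-root vertices, when the value at the root is $y$. We express $E_T(y)$ in terms of the variable
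\[
z=z(y)\eqdef y+q(1-y).
\]
For this purpose we define two $\mathbb Q[q]$-linear maps on $\mathbb Q[q,z]$ by
\[
I(z^j)\eqdef\frac{z^{j+1}+q[j]_q}{j+1},\qquad L(z^j)\eqdef\frac{[j+1]_q}{j+1}\qquad(j\geq 0).
\]
If $T_1,\ldots,T_m$ are the branches of $T$, we set recursively
\begin{equation}\label{defP}
P_T(q,z)\eqdef\prod_{i=1}^m I(P_{T_i}),
\end{equation}
so that $P_T=1$ if $T$ is a single vertex.

\begin{lem}\label{recursion}
We have $E_T(y)=P_T(q,z(y))$ and $A_T(q)=n!\,L(P_T)$.
\end{lem}
\begin{proof}
Both identities are polynomial in $q$, so we may take $q$ to be a real number different from $1$. Since $z(0)=q$, $z(1)=1$ and $z'=1-q$, we have
\begin{align*}
\int_0^y z(s)^j\,ds+q\int_y^1 z(s)^j\,ds
&=\frac{z(y)^{j+1}-q^{j+1}+q\big(1-z(y)^{j+1}\big)}{(j+1)(1-q)}\\
&=\frac{z(y)^{j+1}+q[j]_q}{j+1}.
\end{align*}
Once the value $y$ at the root is fixed, the integral defining $E_T(y)$ factors over the branches. The root of a branch is a descent exactly when its value exceeds $y$. Therefore
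\[
E_T(y)=\prod_{i=1}^m\Big(\int_0^yE_{T_i}(s)\,ds+q\int_y^1E_{T_i}(s)\,ds\Big),
\]
and the first identity follows by induction on $n$. The second follows from the first and from Equation \eqref{integral}, because $\int_0^1z(s)^j\,ds=[j+1]_q/(j+1)$.
\end{proof}

The two summands in $I(z^j)$ correspond to keeping an edge and to deleting it. This allows us to solve the recursion.

\begin{thm}\label{hook}
Let $F$ be a forest with $n$ vertices and with set of roots $R$. Then
\[
A_F(q)=\sum_{S\subseteq F\setminus R}\frac{n!}{\prod_{x\in F}h_x(S)}\prod_{x\in R}[h_x(S)]_q\prod_{x\in S}q\,[h_x(S)-1]_q .
\]
\end{thm}
\begin{proof}
After division by $n!$ both sides are multiplicative over the trees of $F$. So we may assume that $F$ is a tree $T$, with root $r$. For $S\subseteq T\setminus\{r\}$ let
\[
\omega_T(S)\eqdef\frac{\prod_{x\in S}q\,[h_x(S)-1]_q}{\prod_{x\neq r}h_x(S)}.
\]
We claim that
\begin{equation}\label{expandP}
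P_T=\sum_{S\subseteq T\setminus\{r\}}\omega_T(S)\,z^{h_r(S)-1}.
\end{equation}
This is clear for a single vertex. Otherwise let $r_i$ be the root of the branch $T_i$. By induction,
\[
I(P_{T_i})=\sum_{S_i\subseteq T_i\setminus\{r_i\}}\frac{\omega_{T_i}(S_i)}{h_{r_i}(S_i)}\Big(z^{h_{r_i}(S_i)}+q\,[h_{r_i}(S_i)-1]_q\Big).
\]
A term of the product \eqref{defP} is obtained by choosing, for each $i$, a set $S_i$ and one of the two summands in parentheses. Let $S$ consist of the elements of all the sets $S_i$, together with those $r_i$ for which the second summand is chosen. Each subset of $T\setminus\{r\}$ arises exactly once in this way. Moreover, $h_x(S)=h_x(S_i)$ for $x\in T_i$, and
\[
h_r(S)-1=\sum_{i:\,r_i\notin S}h_{r_i}(S_i).
\]
Hence the chosen term is $\omega_T(S)z^{h_r(S)-1}$, which proves \eqref{expandP}. Applying $L$ to \eqref{expandP} and using Lemma \ref{recursion} we obtain the result.
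\end{proof}

At $q=0$ only $S=\emptyset$ contributes, and we recover Knuth's hook length formula for forests (see \cite{BW}). For a path, Theorem \ref{hook} is a known expansion of the Eulerian polynomial (compare \cite{SW}). In general, every nonzero summand is a product of symmetric unimodal polynomials, and its centre of symmetry is $(n-|R|)/2$. This gives another proof of the unimodality theorem of \cite{GP}.

\section{Descent polynomials of trees of height two}
For integers $d_1,\ldots,d_m\geq 2$, let $B(d_1,\ldots,d_m)$ be the tree with $m$ branches in which the $i$-th branch consists of a vertex and its $d_i-1$ children. It has $n=1+d_1+\cdots+d_m$ vertices. For $J\subseteq[m]$ we set
\[
h(J)\eqdef 1+\sum_{i\notin J}d_i .
\]

\begin{cor}\label{two}
If $T=B(d_1,\ldots,d_m)$ then
\[
\frac{d_1\cdots d_m}{n!}A_T(q)=\sum_{J\subseteq[m]}\frac{[h(J)]_q}{h(J)}\prod_{i\in J}q\,[d_i-1]_q .
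\]
\end{cor}
\begin{proof}
A set $S$ containing a leaf contributes nothing to Theorem \ref{hook}, since $[0]_q=0$. Every other $S$ is a set of children of the root, and so is indexed by a subset $J$ of $[m]$. The corresponding hook lengths are $h(J)$ at the root, $d_i$ at its $i$-th child and $1$ at the leaves.
\end{proof}

For example, for $B(3,2)$ we obtain
\[
20[6]_q+40q[2]_q[3]_q+30q[4]_q+120q^2[2]_q=20+90q+250q^2+250q^3+90q^4+20q^5,
\]
in agreement with the computation in \cite{GP}.

Suppose that there are two large branches of about the same size. Deleting the edge above one of them roughly doubles the weight $1/h(J)$, while deleting both edges multiplies it by $n$. This imbalance is what destroys log-concavity.

\begin{thm}\label{first}
For every $n\geq 15$ there is a tree with $n$ vertices that fails at $1$.
\end{thm}
\begin{proof}
Write $n=1+d+e$ with $7\leq d\leq e\leq d+1$, and let $T=B(d,e)$. Put
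\[
\alpha\eqdef\frac1n,\qquad\beta\eqdef\frac1{d+1}+\frac1{e+1}.
\]
By Corollary \ref{two},
\begin{align*}
\frac{de}{n!}A_T(q)&=\frac{[n]_q}{n}+\frac{q[d-1]_q[e+1]_q}{e+1}+\frac{q[e-1]_q[d+1]_q}{d+1}+q^2[d-1]_q[e-1]_q\\
&=\alpha+(\alpha+\beta)q+(\alpha+2\beta+1)q^2+\cdots.
\end{align*}
Since $(\alpha+\beta)^2-\alpha(\alpha+2\beta+1)=\beta^2-\alpha$, we have to show that $\beta^2<\alpha$. From $d+1\geq 8$ we get
\[
\beta^2\leq\frac{4}{(d+1)^2}\leq\frac1{2d+2}\leq\alpha .
\]
The first inequality is strict if $e=d+1$, and the last one is strict if $e=d$.
\end{proof}

For $d=e=7$, sixty times the polynomial appearing in this proof is
\[
4[15]_q+15q[6]_q[8]_q+60q^2[6]_q^2,
\]
which is Equation \eqref{example}.

We now take branches of very different sizes. Each of the first coefficients is then governed by the size of a single branch.

\begin{thm}\label{order}
Let $\pi$ be a permutation of $[m]$. There is a tree $T$ of height two such that the ratios $\rho_k\eqdef a_k(T)/a_{k-1}(T)$, $k\in[m]$, are well defined and positive, and for all $k,l\in[m]$
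\[
\rho_k<\rho_l\quad\textrm{if and only if}\quad\pi(k)<\pi(l).
\]
\end{thm}
\begin{proof}
Let $N\geq m+2$ be an integer. We set
\[
d_{m+1}\eqdef N,\qquad d_k\eqdef N^{\pi(k)}d_{k+1}\quad(k=m,m-1,\ldots,1),
\]
and $T\eqdef B(d_1,\ldots,d_{m+1})$. Let $c_k$ be the coefficient of $q^k$ in the multiple of $A_T(q)$ given by Corollary \ref{two}, and fix $0\leq k\leq m$.

Only the sets $J\subseteq[m+1]$ with $|J|\leq k$ contribute to $c_k$. Such a set is not the whole of $[m+1]$, so $h(J)>N$. Also $d_i-1\geq m+1$ for all $i$. Thus all the $q$-integers in the summand indexed by $J$ agree with $1/(1-q)$ up to degree $m$. The coefficient of $q^k$ in $q^j/(1-q)^{j+1}$ is $\binom kj$, and therefore
\begin{equation}\label{ck}
c_k=\sum_{\substack{J\subseteq[m+1]\\|J|\leq k}}\binom{k}{|J|}\frac1{h(J)} .
\end{equation}

Now let $N\rightarrow\infty$ with $m$ and $\pi$ fixed. The set $J=[k]$ contributes to \eqref{ck} the quantity
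\[
\frac1{1+d_{k+1}+\cdots+d_{m+1}}=\frac{1+o(1)}{d_{k+1}}.
\]
For $k=0$ there is no other term. For $k\geq1$, every other $J$ in the sum omits an index $i\leq k$, so that $h(J)>d_k\geq Nd_{k+1}$. The number of terms and the binomial coefficients are bounded in terms of $m$. We conclude that
\[
c_k=\frac{1+o(1)}{d_{k+1}}\qquad(0\leq k\leq m).
\]
Hence $\rho_k=c_k/c_{k-1}=(1+o(1))N^{\pi(k)}$ for all $k\in[m]$, and any sufficiently large $N$ gives the required tree.
\end{proof}

\begin{cor}\label{sets}
For every $m$ and every $K\subseteq[m]$ there is a tree of height two that fails at each $k\in K$ and at no $k\in[m]\setminus K$.
\end{cor}
\begin{proof}
A tree fails at $k$ exactly when $\rho_k<\rho_{k+1}$. Apply Theorem \ref{order} to a permutation $\pi$ of $[m+1]$ such that $\{k:\pi(k)<\pi(k+1)\}=K$.
\end{proof}

In particular, a descent polynomial can begin with an arbitrarily long strictly log-convex sequence of coefficients.

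\section{Trees with many failures}
The trees of Theorem \ref{order} have a number of vertices that is more than exponential in $m$. Smaller trees with $m$ failures can be built from many copies of $B(d,d)$. When $d$ is large, the descent polynomial of one copy behaves in low degrees like $1+(2d+1)q^2$. The powers of this binomial have no terms of odd degree, and we show that enough of this parity effect survives.

For integers $M,d\geq2$, let $C(M,d)$ be the tree with $M$ branches, all equal to $B(d,d)$. Throughout this section $h\eqdef2d+1$, so that $C(M,d)$ has $n=Mh+1$ vertices. We define numbers $\ell_k$ and $u_k$ by
\[
\sum_{k\geq0}\ell_kq^k\eqdef(1+hq^2)^M,\qquad\sum_{k\geq0}u_kq^k\eqdef\frac{(1+hq^2)^M}{(1-q)^{6M}} .
\]

\begin{lem}\label{bounds}
The descent polynomial of $C(M,d)$ has a positive multiple $\sum_kc_kq^k$ such that
\[
\ell_k\leq c_k\leq2u_k\qquad\textrm{for all }0\leq k\leq M/2 .
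\]
\end{lem}
\begin{proof}
Let $t\eqdef q[d-1]_q$. By Equation \eqref{defP} we have $P_{B(d,d)}=(z^d+t)^2/d^2$. Hence the polynomial $G(q,z)\eqdef hd^2I(P_{B(d,d)})$ is given by
\[
G(q,z)=z^h+q[h-1]_q+\frac{2h}{d+1}\,t\,\big(z^{d+1}+q[d]_q\big)+ht^2z .
\]
By Lemma \ref{recursion}, the polynomial
\[
\sum_kc_kq^k\eqdef n\,L(G^M)
\]
is a positive multiple of the descent polynomial of $C(M,d)$.

The polynomial $G$ has nonnegative coefficients and degree $h$ in $z$, and $z^h$ is its only monomial not divisible by $q$. So every monomial $q^iz^j$ of $G^M$ with $i\leq M/2$ satisfies $Mh/2\leq j\leq Mh$, whence $n/2\leq j+1\leq n$. If $i\leq k\leq M/2$ then $k-i\leq j$, and the coefficient of $q^k$ in $nL(q^iz^j)$ is $n/(j+1)$, which lies between $1$ and $2$. Monomials with $i>k$ do not contribute to $c_k$. It follows that
\begin{equation}\label{compare}
e_k\leq c_k\leq2e_k\quad(0\leq k\leq M/2),\qquad\textrm{where}\quad\sum_ke_kq^k\eqdef\frac{G(q,1)^M}{1-q}.
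\end{equation}

It remains to estimate
\[
G(q,1)=[h]_q+\frac{2h}{d+1}\,q[d-1]_q[d+1]_q+hq^2[d-1]_q^2 .
\]
Since $2h/(d+1)<4$, we have
\[
1+hq^2\preceq G(q,1)\preceq\frac1{1-q}+\frac{4q+hq^2}{(1-q)^2}=\frac{1+3q+hq^2}{(1-q)^2}\preceq\frac{1+hq^2}{(1-q)^5}.
\]
Taking $M$-th powers and using $5M+1\leq6M$, we obtain $\ell_k\leq e_k\leq u_k$ for all $k$. Together with \eqref{compare} this proves the lemma.
\end{proof}

\begin{thm}\label{many}
For every $m\geq1$ there is a tree of height three with $O(m^3)$ vertices that fails at each of $1,3,\ldots,2m-1$.
\end{thm}
\begin{proof}
Let $M=4m$ and $d=288M^2$, so that $h=576M^2+1$. The tree $C(M,d)$ has $Mh+1=O(m^3)$ vertices. Let $c_k$ be as in Lemma \ref{bounds} and fix $0\leq j\leq m-1$. Since $2j+2\leq M/2$, the lemma applies to the indices $2j$, $2j+1$ and $2j+2$, and the binomial coefficients $\binom M0,\ldots,\binom M{j+1}$ are increasing. The lower bound gives
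\begin{equation}\label{even}
c_{2j}\,c_{2j+2}\geq\binom Mj\binom M{j+1}h^{2j+1}\geq\binom Mj^2h^{2j+1}.
\end{equation}

The coefficient of $q^s$ in $(1-q)^{-6M}$ counts the multisets of size $s$ on $6M$ symbols, so it is at most $(6M)^s$. As $36M^2/h<1/2$, the upper bound gives
\begin{align*}
c_{2j+1}&\leq2\sum_{i=0}^j\binom M{j-i}h^{j-i}(6M)^{2i+1}\\
&\leq12M\binom Mjh^j\sum_{i\geq0}\Big(\frac{36M^2}{h}\Big)^i\leq24M\binom Mjh^j .
\end{align*}
Finally $(24M)^2<h$, so comparison with \eqref{even} yields $c_{2j+1}^2<c_{2j}\,c_{2j+2}$.
\end{proof}

Our results leave the following questions unanswered.

\begin{prob}
Let $\phi(n)$ be the largest number of indices at which a tree with at most $n$ vertices fails. Theorem \ref{first} gives $\phi(15)>0$, and Theorem \ref{many} gives $\phi(n)\geq cn^{1/3}$ for some $c>0$ and all large $n$. Is $\phi(14)=0$? What is the order of growth of $\phi(n)$?
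\end{prob}

\begin{prob}
All our counterexamples contain two siblings that both have many children. Is $A_T(q)$ log-concave if every vertex of $T$ has at most two children? Is it log-concave if every vertex has at most one child that is not a leaf?
\end{prob}

\end{document}
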